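\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sums}{\sideset{}{^*}\sum}
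\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{MacMahon's sums of divisors at the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
MacMahon's generalized divisor sums, and the multiple divisor sums that extend them, satisfy linear equations whose solutions are the prime numbers. We determine all such equations. A multiple divisor sum that agrees with a polynomial at all large primes is an ordinary divisor sum. In particular, one that vanishes at the primes has the form
\[
\sum_{de=n}(d-1)(e-1)\,Q(d,e)
\]
for a polynomial $Q$. The corresponding result was known for quasimodular forms only. We also prove the conjecture of Craig, van Ittersum and Ono that five equations generate all those in MacMahon's original functions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A divisor of $n$ is the same thing as a partition of $n$ into equal parts. In 1920, MacMahon \cite{Mac} allowed $t$ part sizes instead of one and weighted each partition by the product of its multiplicities. This gives the numbers $MO(t,n)$ in
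\[
U_t(q)=\sum_{n\ge1}MO(t,n)q^n=\sum_{1\le k_1<\cdots<k_t}\frac{q^{k_1+\cdots+k_t}}{(1-q^{k_1})^2\cdots(1-q^{k_t})^2}.
\]
For small $t$ he expressed them through the functions $\sigma_k(n)=\sum_{d\mid n}d^k$. Amdeberhan, Andrews and Tauraso \cite{AAT} studied the companion $M(t,n)$, in which the inequalities are weak. They collapsed its generating function to a single sum, and predicted that more multiple $q$-series would lead to divisor sum identities. How does one recognize the series that reduce to divisor sums?

\smallskip\noindent
A second question comes from Craig, van Ittersum and Ono \cite{CIO}. They showed that an integer $n\ge2$ is prime exactly when
\begin{equation}\label{first}
(n^2-3n+2)MO(1,n)-8MO(2,n)=0.
\end{equation}
They found five such equations in the $MO(t,n)$ and conjectured that these generate all others. They also found infinitely many in the \emph{MacMahonesque} functions
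\[
M_{(v_1,\dots,v_t)}(n)=\sum_{\substack{n=s_1k_1+\cdots+s_tk_t\\ 1\le k_1<\cdots<k_t,\ s_j\ge1}}s_1^{v_1}\cdots s_t^{v_t}\qquad(v_j\ge0).
\]
What are all the equations of this kind?

\smallskip\noindent
A \emph{multiple divisor sum of weight at most $w$} is a complex linear combination of the functions $M_{(v_1,\dots,v_t)}$ with $v_1+\cdots+v_t+t\le w$. The generating functions are the $q$-analogues of multiple zeta values. Bachmann and K\"uhn \cite[Theorems 1.3 and 1.7]{BK} proved that weights add under convolution, and that multiplication by $n$ raises the weight by at most $2$. So the class contains $MO(t,n)$, $M(t,n)$, the number of partitions with exactly $t$ part sizes, and the coefficients of all quasimodular forms of level one. It also contains the \emph{ordinary divisor sums} $\sum_{de=n}P(d,e)$, where $P$ is a polynomial; these have weight at most $1+\deg P$. Our two questions have a common answer.

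\begin{theorem}\label{main}
Let $a(n)$ be a multiple divisor sum of weight at most $w$. The following are equivalent.

\noindent(i) There is a polynomial that agrees with $a(p)$ at all sufficiently large primes $p$.

\noindent(ii) There is a polynomial $P$ of degree less than $w$ with $a(n)=\sum_{de=n}P(d,e)$ for all $n\ge1$.
\end{theorem}

\begin{corollary}\label{detect}
A multiple divisor sum of weight at most $w$ vanishes at all large primes if and only if it equals
\[
\sum_{de=n}(d-1)(e-1)\,Q(d,e)
\]
for a symmetric polynomial $Q$ of degree at most $w-3$. The polynomial $Q$ is unique, so these sums form a space of dimension $\lfloor (w-1)^2/4\rfloor$.
\end{corollary}

\noindent
Thus every linear partition equation of this type restates the definition of a prime: the factor $(d-1)(e-1)$ discards the two trivial factorizations. For instance, the left side of \eqref{first} is $\frac12\sum_{de=n}(d^2-1)(e^2-1)(d+e)$. The example of lowest weight is not quasimodular:
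\[
M_{(2)}(n)-3M_{(1)}(n)+2M_{(0)}(n)-2M_{(0,1)}(n)=2\sum_{de=n}(d-1)(e-1).
\]
Take $n=5$. The partitions with two part sizes are $4^11^1$, $3^12^1$, $3^11^2$, $2^21^1$, $2^11^3$, and adding the multiplicities of the larger part gives $M_{(0,1)}(5)=6$. The left side is $26-18+4-12=0$.

\smallskip\noindent
For MacMahon's own functions we settle the conjecture of \cite{CIO}, without its positivity assumption.

\begin{theorem}\label{five}
Let $p_1,\dots,p_t\in\Q[x]$, and suppose that $\sum_ip_i(n)MO(i,n)$ vanishes at all large primes. Then it is a $\Q[n]$-linear combination of the five functions
\[
\frac{n^k+1}{n+1}\,\sigma_1(n)-\sigma_k(n),\qquad k\in\{3,5,7,9,13\}.
\]
These span the same $\Q[n]$-module as the five entries of \cite[Table 1]{CIO}.
\end{theorem}

\noindent
The closest earlier result says that prime-detecting \emph{quasimodular} forms are combinations of derivatives of Eisenstein series. It was conjectured in \cite{CIO}, and proved by Kane, Krishnamoorthy and Lau \cite{KKL} and by van Ittersum, Mauth, Ono and Singh \cite{IMOS}. See \cite{KKL2,KL} for higher levels. Those proofs start from a finite decomposition into Hecke eigenforms, which a general multiple divisor sum does not have.

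\smallskip\noindent
Here is the plan. Section 2 gives a modular transformation for all multiple divisor sums. For $\sum\sigma_k(n)q^n$ it is known from the period functions of Lewis--Zagier \cite{LZ} and Bettin--Conrey \cite{BC}. Our construction is a noncommutative double sine function, and its integrals resemble those of Takeyama \cite{Tak}. In Section 3 we iterate the transformation along continued fractions, as Bettin and Drappeau \cite{BD} do for quantum modular forms, and obtain a function on $PSL_2(\Z)\backslash PSL_2(\R)$. For multiple Eisenstein series with entries at least $2$, related functions come from rotating the order of a lattice, in work of Bachmann--Kanno \cite{BKa} and Yu \cite{Yu}. Sections 4 and 5 use the primes to show that our function is orthogonal to holomorphic cusp forms. Sections 6 and 7 deduce Theorem \ref{main} from this. Section 8 proves Theorem \ref{five}, and the last section lists open problems.

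\section{A modular transformation for multiple divisor sums}

\noindent
Write $e(u)=e^{2\pi iu}$, $q=e(\tau)$ for $\tau$ in the upper half-plane $\HH$, $D=q\frac d{dq}$, and $g_k=\sum_{n\ge1}\sigma_{k-1}(n)q^n$. Let $\C'=\C\setminus(-\infty,0]$, and let $\delta(\tau)$ be the distance from $\tau$ to $(-\infty,0]$. The letters $A$ and $\varepsilon$ denote large and small positive constants that may change from line to line. A \emph{log-polynomial} is a finite linear combination of functions $\tau^k\log^i\tau$ with $k\in\Z$ and $i\ge0$.

Let $\cZ_w$ be spanned by $1$ and the generating functions of multiple divisor sums of weight at most $w$. Put $K(u)=e(u)/(1-e(u))$. Since $\sum_{s\ge1}s^ve(su)$ is a polynomial of degree $v+1$ in $K(u)$ without constant term, $\cZ_w$ is also spanned by $1$ and the series
\begin{equation}\label{span}
\sum_{k_1>\cdots>k_t\ge1}K(k_1\tau)^{v_1}\cdots K(k_t\tau)^{v_t},\qquad v_j\ge1,\quad v_1+\cdots+v_t\le w.
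\end{equation}

Let $\cO$ be the ring of holomorphic functions on $\C'$ that are bounded by a power of $|\tau|+1/|\tau|$ in every sector $|\arg\tau|\le\pi-\alpha$. Let $U$ be a finite-dimensional space with a filtration $0=U_{-1}\subset U_0\subset\cdots\subset U_w=U$. A \emph{cocycle} on $U$ is an operator $N(\tau)$ with entries in $\cO$ such that
\begin{equation}\label{cocycle}
N(\tau)f\equiv\tau^{-k}f\bmod U_{k-1}\quad(f\in U_k),\qquad N(\tau)=N\Big(\frac\tau{\tau+1}\Big)N(\tau+1).
\end{equation}

\begin{theorem}\label{trans}
There is a cocycle $N$ on $\cZ_w$ with $N(\tau)1=1$ and
\[
f(\tau)=\big(N(\tau)f\big)(-1/\tau)\qquad(f\in\cZ_w,\ \tau\in\HH).
\]
\end{theorem}

\noindent
We need two lemmas. Given a cocycle, choose a grading that splits the filtration, let $\langle\lambda\rangle$ act by $\lambda^k$ in weight $k$, and put $M(\lambda,\mu)=\langle\mu\rangle N(\mu/\lambda)\langle\lambda\rangle^{-1}$. Then $M=1+\sum_{j\ge1}M^{(j)}$, where $M^{(j)}$ lowers the weight by $j$ and is homogeneous of degree $-j$. Moreover $M(\lambda,\mu)=M(\lambda+\mu,\mu)M(\lambda,\lambda+\mu)$.

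\begin{lemma}\label{expand}
Each of $M(1,\tau)^{\pm1}$ and $M(\tau,1)^{\pm1}$ has an expansion
\[
\sum_{0\le k<I}\tau^{-k}P_k(\log\tau)+O\big(\delta(\tau)^{1/2-I}\log^A(2+|\tau|)\big)\qquad(\delta(\tau)\ge\tfrac12)
\]
for every $I\ge1$, with matrix polynomials $P_k$. Hence, if $\Re(\mu/\lambda)>0$ and $m=\min(|\lambda|,|\mu|)$,
\begin{equation}\label{edge}
M(\lambda,\mu)^{\pm1}=1+O\big((m^{-1}+m^{-w})\log^{A_0}(2+|\lambda/\mu|+|\mu/\lambda|)\big)
\end{equation}
for a constant $A_0$.
\end{lemma}

\begin{proof}
We treat $M(1,\tau)$. The case of $M(\tau,1)$ is the same, and inverses are polynomials in $M$. We have
\[
M^{(j)}(1,\tau)-M^{(j)}(1,\tau+1)=\sum_{i=1}^jM^{(i)}(\tau+1,\tau)\,M^{(j-i)}(1,\tau+1).
\]
The factor $M^{(i)}(\tau+1,\tau)$ is holomorphic off $[-1,0]$ and vanishes at $\infty$. By induction on $j$, the right side is a log-polynomial with only negative powers of $\tau$, up to an error $O(|\tau|^{-1}\delta(\tau)^{1/2-I}\log^A(2+|\tau|))$. So it equals $P(\tau)-P(\tau+1)+r(\tau)$, where $P$ is a log-polynomial without positive powers and $r$ obeys the same error bound. Now $M^{(j)}(1,\tau)-P(\tau)-\sum_{n\ge0}r(\tau+n)$ has period $1$, so it extends to an entire function. It grows polynomially in $1\le\Re\tau\le2$, so it is constant. The sum over $n$ is $O(\delta(\tau)^{1/2-I}\log^{A+1}(2+|\tau|))$. Finally \eqref{edge} follows from the case $I=1$ by homogeneity.
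\end{proof}

\noindent
Let $\cA$ be the free associative $\C$-algebra on $x_1,\dots,x_w$, with $\deg x_k=k$, modulo all words of degree greater than $w$. An \emph{$\omega$-factor} is a function $\sA(u)=1+\sum_kK(u/\omega)^ka_k$, where $a_k\in\cA$ has no terms of degree below $k$. By Liouville's theorem, these are the $\omega$-periodic meromorphic functions with the following properties: the poles lie in $\Z\omega$ and have order at most $k$ in degree $k$; the limit is $1$ as $\Im(u/\omega)\to+\infty$; and the growth is polynomial as $\Im(u/\omega)\to-\infty$.

\begin{lemma}\label{sine}
Let $\Re\omega,\Re\omega'>0$ and let $\sA$ be an $\omega$-factor. There is a unique holomorphic $\cA$-valued function $S=S_{\omega,\omega'}$ on $0<\Re u<\Re(\omega+\omega')$ that satisfies
\[
S(u)=S(u+\omega')\sA(u),
\]
tends to $1$ as $\Im u\to+\infty$, and grows polynomially as $\Im u\to-\infty$. The function $\sB(u)=S(u)S(u+\omega)^{-1}$ is an $\omega'$-factor, with coefficients $b_k\equiv(\omega/\omega')^ka_k$ modulo terms of degree above $k$. The elements $b_k$ and $s=S(\omega')$ depend only on $\tau=\omega'/\omega$, and their entries belong to $\cO$.
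\end{lemma}

\begin{proof}
In degree $k\ge1$ the equation reads $S_k(u)-S_k(u+\omega')=R_k(u)$, with $R_k(u)=\sum_{j<k}S_j(u+\omega')\sA_{k-j}(u)$. Inductively $R_k$ is holomorphic for $0<\Re u<\Re\omega$, decays exponentially upwards and grows polynomially downwards. Take $S_0=1$ and
\[
S_k(u)=-\frac1{\omega'}\int_{\sigma-i\infty}^{\sigma+i\infty}R_k(v)K\Big(\frac{u-v}{\omega'}\Big)\,dv,\qquad 0<\sigma<\Re\omega,\quad\sigma<\Re u<\sigma+\Re\omega'.
\]
The kernel is bounded upwards and decays exponentially downwards. So the integral converges and has the required behavior, and the residue at $v=u$ gives the equation. The difference of two solutions, in its lowest degree, is entire and periodic, tends to $0$ upwards and grows polynomially downwards. It therefore vanishes.

The equation shows that $\sB$ has period $\omega'$ and equals $S(u+\omega')\sA(u)S(u+\omega)^{-1}$. The outer factors are holomorphic near $\Re u=0$. This gives the assertions about $\sB$.

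The elements $b_k$ and $s$ are holomorphic in $(\omega,\omega')$. By uniqueness they are invariant under positive scaling, so they depend only on $\tau$. For $|\arg\tau|\le\pi-\alpha$, choose $\arg\omega'=-\arg\omega$ and $\min(|\omega|,|\omega'|)=1$, and let $T$ be the maximum. On contours at a fixed distance from the poles, the functions $K$ above are $O(T)$, and their rate of exponential decay is $\gg1/T$. Induction gives $S(u)\ll(T+|u|)^A$ at a fixed distance from the edges of the strip. This bounds $s$, and Cauchy's formula at $u=0$ bounds $b_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $\tau=\omega'/\omega\in\HH$ and form the convergent products
\[
P_\sA(u)=\cdots\sA(u+2\omega')\sA(u+\omega')\sA(u),\qquad Q_\sB(u)=\big(\cdots\sB(u-2\omega)\sB(u-\omega)\big)^{-1}.
\]
By the two difference equations, $Q_\sB^{-1}SP_\sA^{-1}$ has periods $\omega$ and $\omega'$. It tends to $1$ upwards in the strip, so $S=Q_\sB P_\sA$. Put $G(a;\tau)=P_\sA(\omega')$. Evaluating at $u=\omega'$ gives
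\begin{equation}\label{Gtrans}
G(a;\tau)=G(b;-1/\tau)\,s.
\end{equation}
Now take $a_k=x_k$. The coefficients of $G(x;\tau)$ are $1$ and the series \eqref{span}. For $\phi$ in the dual space $\cA^*$ put $f_\phi(\tau)=\phi(G(x;\tau))$ and $(N(\tau)\phi)(g)=\phi(\beta(g)s)$, where $\beta$ is the substitution $x_k\mapsto b_k$. Then $f_\phi(\tau)=f_{N(\tau)\phi}(-1/\tau)$, and the first condition in \eqref{cocycle} holds on $\cA^*$.

For the second condition, let the pair $(\omega,\omega+\omega')$ take $\sA$ to $\sC$, and let $(\omega+\omega',\omega')$ take $\sC$ to $\sB'$. By periodicity $Q_\sC(u)=P_\sC(u+\omega')^{-1}$, so
\[
S_{\omega+\omega',\omega'}(u+\omega')\,S_{\omega,\omega+\omega'}(u)=Q_{\sB'}(u)P_\sA(u).
\]
The left side has the regularity and growth required of $S_{\omega,\omega'}$, and the right side satisfies its equation. Hence both equal $S_{\omega,\omega'}$, and $\sB'=\sB$. Applying \eqref{Gtrans} to the three pairs shows that $s$ is the product of the elements for $(\omega+\omega',\omega')$ and $(\omega,\omega+\omega')$, in this order. By uniqueness, Lemma \ref{sine} commutes with substitutions. So $N$ is a cocycle on $\cA^*$.

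It remains to show that $N$ preserves the kernel $\mathcal R$ of $\phi\mapsto f_\phi$. If $\phi\in\mathcal R$, then $f_{N(\tau)^{-1}\phi}(\tau)=0$. Replace $\tau$ by $\tau+n$ and let $n\to\infty$. The $q$-series are periodic, so Lemma \ref{expand} shows, one term at a time, that the asymptotic expansion of $N(\tau)^{-1}$ preserves $\mathcal R$. Then so do the expansions of $N(\tau)$ and of $N(\tau-1)N(\tau)^{-1}=N(1-1/\tau)$. The last one is a convergent Taylor series. Hence $N(\tau)$ preserves $\mathcal R$ for all $\tau$.
\end{proof}

\section{Following the continued fraction}

\noindent
For $x=h/c$ in lowest terms with $c>0$, put $\lambda_x=c\tau-h$, and let $\gamma_x\in SL_2(\Z)$ have bottom row $(c,-h)$. Add a symbol $-\infty$, with $\lambda_{-\infty}=1$ and $\gamma_{-\infty}=1$, and regard it as a Farey neighbor of each integer. For neighbors $x<x'$ put $N_{x',x}=N(\lambda_{x'}/\lambda_x)$ and $N_{x,x'}=N_{x',x}^{-1}$.

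By \eqref{cocycle}, the product around each Farey triangle is $1$. So $N_{x',x}(\tau)$ is defined for all pairs by any chain of neighbors. A monotone chain shows that it is holomorphic off the real segment between $x$ and $x'$. Theorem \ref{trans} gives $f(\gamma_x\tau)=(N_{x',x}f)(\gamma_{x'}\tau)$. The operators $M_{x',x}=\langle\lambda_{x'}\rangle N_{x',x}\langle\lambda_x\rangle^{-1}$ compose in the same way, and for neighbors they are bounded by \eqref{edge}.

Fix $f=\sum a(n)q^n\in\cZ_w$, and write $W=\tau-x$ from now on. For rational $x$ define
\[
\Theta(\tau,x)=\lambda_x^{-w}N_{-\infty,x}(\tau)f=M_{-\infty,x}(\tau)\,\lambda_x^{-w}\langle\lambda_x\rangle f\ \in\cZ_w .
\]
For irrational $x$, with convergents $x_n$ of denominator $c_n$, put $\Theta(\tau,x)=\lim\Theta(\tau,x_n)$. Let
\[
\cB(x)=1+\sum_nc_n^{-1/2}\log^{A_0}(2c_{n+1}).
\]
The $c_n$ grow exponentially, and every moment of the logarithm of the $n$-th partial quotient is bounded in $n$. So $\cB\in L^r(\R/\Z)$ for all finite $r$. Also $\cB(h/c)\ll\log^A(2c)$.

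\begin{lemma}\label{symbol}
If $\cB(x)<\infty$, then $\Theta(\tau,x)$ exists, is holomorphic for $W\in\C'$, and is congruent to $f$ modulo $\cZ_{w-1}$. For irrational $x$ it vanishes when $f\in\cZ_{w-1}$. We have $\Theta(\tau+1,x+1)=\Theta(\tau,x)$ and
\begin{gather}
\Theta(-1/\tau,-1/x)=\tau^wN(\tau)\Theta(\tau,x)\qquad(x>0,\ \tau\in\HH),\label{equi}\\
\Theta(\tau,x)\ll\big(\cB(x)(2+|W|)(1+1/\delta(W))\big)^A.\label{bound}
\end{gather}
\end{lemma}

\begin{proof}
Assume $0\le x<1$, and let $Q=\lceil4/\min(1,\delta(W))\rceil$. Go from $-\infty$ to the integer $-\lceil|\tau|\rceil-2$. Continue through consecutive fractions of denominator at most $Q$, up to the last convergent with $c_n\le Q$, and then follow the convergents. Each finite step has length at most $1/Q$ and lies at distance at least $3/Q$ from $\tau$, so \eqref{edge} applies. A product of any number of operators $1+E_i$, with each $E_i$ lowering the weight, has norm at most $(1+\sum\|E_i\|)^w$. This gives convergence and \eqref{bound}. The statements about $\cZ_{w-1}$ hold because $\lambda^{-w}\langle\lambda\rangle f$ is the weight $w$ component of $f$ plus $O(1/\lambda)$.

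The map $(\tau,x)\mapsto(-1/\tau,-1/x)$ sends $[0,\infty)$ onto $[-\infty,0)$, preserves order and neighbors, and divides each $\lambda_x$ by $\tau$. Thus $N_{-\infty,-1/x}(-1/\tau)=N_{0,x}(\tau)$, which is \eqref{equi} for rational $x$. The general case follows because $SL_2(\Z)$ maps the late convergents of $x$ to those of its image.
\end{proof}

\noindent
Let $F(\tau,x)$ be the value of the $q$-series $\Theta(\tau,x)$ at $\tau\in\HH$, and put
\[
\cF(\tau,x)=(\Im\tau)^{w/2}(W/|W|)^wF(\tau,x),\qquad\cF(\tau,\infty)=(\Im\tau)^{w/2}f(\tau).
\]
For rational $x$ we have $\cF(\tau,x)=\cF(\gamma_x\tau,\infty)$. So $\cF$ is invariant under $\Gamma=PSL_2(\Z)$. It is a function on
\[
\cX=\Gamma\backslash(\HH\times\mathbb P^1(\R))=\Gamma\backslash PSL_2(\R),
\]
defined almost everywhere and on the closed horocycles $x=\infty$.

Call a function $\Phi$ on $[0,1)$ \emph{regular} if $\Phi\ll\cB^A$ and the following holds for each $R\ge2$. There is a smooth $\Phi_R$ supported in $(0,1)$, with $\Phi_R^{(i)}\ll_iR^{5i}\log^AR$, such that $\Phi-\Phi_R\ll\cB^AR^{-1/3}$ outside a union $E_R$ of $O(R^4)$ intervals of total length $O(1/R)$. We extend regular functions periodically.

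\begin{lemma}\label{regular}
For $0\le x<1$ we have $\Theta(\tau,x)=M(1,\tau)^{-1}Y(\tau,x)$. At distance at least $\frac12$ from $[0,1]$, including $\tau=\infty$, the function $Y$ is holomorphic in $\tau$ and uniformly regular in $x$, with approximants $Y_R$ holomorphic in $\tau$. Consequently, for $\Im W\ge\frac12$ and $I\ge1$,
\begin{equation}\label{cusp}
F(\tau,x)=\sum_{0\le k<I}W^{-k}\Phi_k(x,\log W)+O\big(\cB(x)^A(\Im W)^{1/2-I}\log^A(2+|W|)\big),
\end{equation}
where each $\Phi_k(x,T)$ is a polynomial in $T$ with regular coefficients.
\end{lemma}

\begin{proof}
Take $Y=M_{0,x}(\tau)\lambda_x^{-w}\langle\lambda_x\rangle f$ for rational $x$, and its limit otherwise. By \eqref{edge},
\[
Y(\tau,x)\ll\cB(x)^A,\qquad Y(\tau,x)-Y(\tau,x_n)\ll\cB(x)^Ac_n^{-1/2}.
\]
Cut $[0,1]$ at the fractions of denominator at most $R^2$. The intervals with an endpoint of denominator at most $R$ have total length $O(1/R)$. On any other interval, one endpoint is a convergent of $x$, and the values of $Y$ at the two endpoints differ by $O(R^{-1}\log^AR)$. So $Y$ is within $O(\cB^AR^{-1/3})$ of its value at the left endpoint. Smoothing this step function at scale $R^{-5}$ gives $Y_R$.

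For \eqref{cusp}, multiply the Taylor series of $Y$ at $\infty$ by the expansion in Lemma \ref{expand}, and re-expand in $W$. The positive powers of $q$ contribute only to the error term.
\end{proof}

\noindent
We shall often use the following consequence of regularity. Truncating the Fourier series of $\Phi_{R^3}$ gives a trigonometric polynomial $\Phi^R$, with degree and size at most $R^A$, such that
\begin{equation}\label{trig}
\int_0^1|\Phi-\Phi^R|^2\ll\frac1R,\qquad\frac1c\sums_{h\bmod c}|\Phi-\Phi^R|^2\Big(\frac hc\Big)\ll\frac{\log^A(2c)}R\quad(c\ge R^A).
\end{equation}
A star restricts a sum to reduced residues. In particular the Fourier coefficients satisfy $\widehat\Phi(m)\ll|m|^{-\varepsilon}$. Also, if $\Phi=0$ almost everywhere, then $\sum^*_h|\Phi(h/c)|^2\ll c^{1-\varepsilon}$.

\section{Main terms and remainder}

\noindent
Assume $w\ge3$. Let $X$ be large and $L=\log X$. We write $O(L^{-\infty})$ for a quantity that is $O(L^{-B})$ for every $B$. A sequence $b$ is $O(V)$ \emph{in mean} if $\sum_{p\asymp X}|b(p)|^2\ll XV^2$.

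For $W\in\HH$ put $\zeta=-1/W$ and define $z\in\HH$ by $z\Im z=\zeta$. Then $\Im W=|z|^{-2}$ and $\cF=(-z)^{-w}F$, and $d^2z\,dx$ is an invariant measure. A function $\Omega(z,x)$ on $\HH\times\R/\Z$ has a Poincar\'e series $P[\Omega]=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Omega\circ\gamma$, in which terms with $\gamma x=\infty$ are omitted. The usual unfolding gives, with $h\bar h\equiv1\bmod c$,
\begin{equation}\label{unfold}
\int_0^1P[\Omega]\Big(t+\frac iX,\infty\Big)e(-nt)\,dt=\sum_{c\ge1}\sums_{h\bmod c}e\Big(\frac{n\bar h}c\Big)\int_\R\Omega\Big(c\sqrt X\Big(t+\frac iX\Big),\frac hc\Big)e(-nt)\,dt.
\end{equation}

The terms of \eqref{cusp} with $k<w/2$ make $\cF$ large in the cusp. Index them by $j=w-k$, so that $w/2<j\le w$. Such a term contributes $(\Im z)^wW^j\Phi_{w-j}(x,\log W)$ to $\cF$. Differentiating Euler's gamma integral, we can write
\[
W^j\Phi_{w-j}(x,\log W)=\int_0^\infty u^{j-1}\Psi_j(x,\log u)e(u\zeta)\,du,
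\]
where $\Psi_j(x,T)$ is a polynomial in $T$ with regular coefficients. Fix a smooth function $\kappa$ that is $0$ on $(0,1]$ and $1$ on $[2,\infty)$. Fix also a smooth periodic function $\eta$ on $\HH$ that is $0$ for $\Im\tau\le\frac23$ and $1$ for $\Im\tau\ge2$, with $\sum_{\Gamma_\infty\backslash\Gamma}\eta(\gamma\tau)=1$. Put
\[
\Omega_j=(\Im z)^w\int_0^\infty\kappa(u)u^{j-1}\Psi_j(x,\log u)e(u\zeta)\,du,\qquad\Omega=\eta\cF-\sum_j\Omega_j,\qquad\cG=P[\Omega].
\]
Then $\cF=\cG+\sum_jP[\Omega_j]$, both almost everywhere and on the horocycles with $\Im\tau<\frac23$. By \eqref{unfold} this splits the coefficients as $a(n)=r(n)+\sum_jm_j(n)$. Here $\cG(\tau,\infty)=(\Im\tau)^{w/2}\sum r(n)q^n$ and, with $s=2j-w\ge1$,
\begin{equation}\label{mj}
\begin{split}
m_j(n)&=n^{j-1}\sum_{c\ge1}c^{-s}\kappa(n/c^2)\,\cK_j\big(n;c,\log(n/c^2)\big),\\
\cK_j(n;c,T)&=\sums_{h\bmod c}\Psi_j(h/c,T)\,e(n\bar h/c).
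\end{split}
\end{equation}

Call a function on $\cX$, possibly depending on $X$, \emph{tame} if for every $B$ it is within $O(L^{-B})$ of a smooth compactly supported function, each of whose Lie derivatives is bounded by a power of $L$. The distance is measured both in $L^2(\cX)$ and in $L^2$ of the horocycle $(t+i/X,\infty)$, $0\le t\le1$.

\begin{lemma}\label{tame}
The function $\cG$ lies in $L^2(\cX)$ and is tame. If $H$ is a power of $L$, and $\Omega_j^H$ is obtained from $\Omega_j$ by replacing $\kappa(u)$ with $\kappa(u)-\kappa(u/H)$, then $P[\Omega_j^H]$ is tame.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{seed}
\Omega(z,x)\ll\cB(x)^A\log^A(2+1/\Im z)\,(1+|z|)^{-3}.
\end{equation}
For bounded $z$ this follows from \eqref{cusp}, because $\Omega_j$ differs from the corresponding term of $\cF$ by $O(\cB^A)$. For large $z$ we have $\eta=0$. The integral in $\Omega_j$ is $O(\cB^A|\zeta|^{-w}\log^A(2+1/|\zeta|))$, by integration by parts when $|\zeta|\ge1$. Since $|\zeta|=|z|\Im z$ and $w\ge3$, the claim follows. The integral in $\Omega_j^H$ is $O(H^A\cB^A(1+|\zeta|)^{-w})$, so $\Omega_j^H$ satisfies \eqref{seed} with an extra factor $H^A$. The rest of the proof is the same for both functions.

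As $\gamma$ varies, $z$ runs over primitive vectors of a lattice of covolume $1$. There are $O(1+r^2)$ of them with $|z|\le r$. So Cauchy's inequality gives $|P[\Omega]|^2\ll P[\Omega^*]$, where $\Omega^*=|\Omega|^2(1+|z|)^{5/2}$. The squares of our two norms are therefore bounded by multiples of
\[
\iint\Omega^*\,d^2z\,dx\qquad\text{and}\qquad\frac1{\sqrt X}\sum_c\frac1c\sums_{h\bmod c}\int_\R\Omega^*\Big(t+\frac{ic}{\sqrt X},\frac hc\Big)dt.
\]
By \eqref{seed} the first is finite, and the region outside $\{|z|\le R,\ \Im z\ge1/R\}$ contributes $O(L^A/R)$ to both, if $R$ is a power of $L$. Cut $\Omega$ off smoothly to a slightly larger region, and replace $Y$ by $Y_{R'}$. The function $\Omega$ is linear in $Y$, and on this region its other ingredients have derivatives bounded by powers of $R$. The set $E_{R'}$ contains $O(c/R'+R'^4)$ fractions of denominator $c$. So the replacement contributes $O(L^AR^A(R'^{-1/2}+R'^4X^{-1/2}))$ to the squared distances. Now take $R$, and then $R'$, to be large powers of $L$.
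\end{proof}

\section{What the primes see}

\noindent
Let $\rho$ be either a primitive Dirichlet character $\chi\ne1$, or the system $\lambda_g$ of unitarily normalized Hecke eigenvalues of a holomorphic cusp form $g$ of level one. For $\phi\in C_c^\infty(0,\infty)$ put
\[
\E_\rho[b]=\frac1X\sum_p\rho(p)b(p)\phi(p/X)\log p.
\]
Implied constants may depend on $\rho$ and $\phi$. If $b$ is $O(V)$ in mean, then $\E_\rho[b]\ll LV$. We use three known results.

\smallskip\noindent
\textbf{Prime number theorem.} Let $b(p)$ be $p^{it}$, or the eigenvalue system of a holomorphic or Maass cusp form of level one, or (when $\rho=\lambda_g$) a Dirichlet character. If $|t|$, the Casimir eigenvalue or the modulus is at most a fixed power of $L$, then for $y\ll X$
\[
\sum_{p\le y}\rho(p)b(p)\log p=\mathbf 1_{b=\rho}\,y+O(XL^{-\infty}).
\]
This follows from the standard zero-free regions \cite[Chapter 5]{IK}, since the $L$-functions of degree $2$ and $4$ involved have no Siegel zeros \cite{HR,RW}.

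\smallskip\noindent
\textbf{Large sieve} \cite[Chapter 27]{Dav}. After partial summation it reads
\[
\sum_{n\asymp X}\Big|\sum_{C\le c<2C}\sums_{h\bmod c}\alpha_{h,c}(n)e(n\bar h/c)\Big|^2\ll(X+C^2)\sum_{c,h}\max_{u\asymp X}\big(|\alpha_{h,c}(u)|^2+|X\alpha_{h,c}'(u)|^2\big).
\]
In particular $m_j$ is $O(X^{j-1}L^A)$ in mean.

\smallskip\noindent
\textbf{Bombieri--Vinogradov theorem}, in the form proved in \cite[Chapter 28]{Dav}. For each $B$ there is a $B'$ with
\[
\sum_{c\le X^{1/2}L^{-B'}}\frac1{\varphi(c)}\sum_{\psi\bmod c}\max_{y\ll X}\Big|\sum_{p\le y}\psi(p)\log p-\mathbf 1_{\psi\text{ principal}}\,y\Big|\ll XL^{-B}.
\]

We also use the spectral decomposition of $L^2(\cX)$ and the Kirillov model; see \cite{Bump}. Each $g$ generates a holomorphic discrete series representation, and its conjugate has no positive Fourier coefficients. Let $\Pi_g$ be the projection onto the sum of the two. Put $\mathcal W\cH(u)=\int_0^1\cH(t+iu,\infty)e(-t)\,dt$. On the holomorphic summand, $\mathcal W$ is a nonzero multiple of an isometry into $L^2(\R_{>0},du/u)$.

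\begin{lemma}\label{ergodic}
Let $\cH$ be tame and $b(n)=\sqrt n\int_0^1\cH(t+i/X,\infty)e(-nt)\,dt$. Then $b$ is bounded in mean by a power of $L$, and
\[
\E_\chi[b]=O(L^{-\infty}),\qquad\E_{\lambda_g}[b]=\int_0^\infty\phi(u)\,\mathcal W(\Pi_g\cH)(u)\,du+O(L^{-\infty}).
\]
\end{lemma}

\begin{proof}
By Parseval's identity we may replace $\cH$ by a smooth approximant, and the first claim follows. We may also subtract its mean. With unitarily normalized Hecke operators, $b(p)=\mathcal W(T_p\cH)(p/X)$. Put $\Pi=0$ if $\rho=\chi$ and $\Pi=\Pi_g$ if $\rho=\lambda_g$. For $y\ll X$, the operator
\[
\mathbb A=\sum_{p\le y}\rho(p)\log p\ T_p-y\,\Pi
\]
acts by a scalar on each cuspidal or Eisenstein component. Let $\Lambda$ be the Casimir eigenvalue of the component. For $|\Lambda|\le L^{B+1}$ the scalar is $O(XL^{-B})$, by the prime number theorem. It is always $O(XL(1+|\Lambda|))$, by the Rankin--Selberg bound for the mean square of Hecke eigenvalues. So it is $O(XL^{-B}(1+\Lambda^2))$ for every $B$. Since $\mathbb A$ commutes with Lie derivatives, Sobolev's inequality shows that $\mathbb A\cH$ and its first derivatives are $O(XL^{-\infty})$ on compact sets. Partial summation finishes the proof.
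\end{proof}

\begin{theorem}\label{orth}
Suppose that $a(p)$ is a polynomial in $p$ for large $p$. Then each $\Psi_j(x,T)$ is independent of $x$ almost everywhere, and $\cG$ is orthogonal to the holomorphic discrete series.
\end{theorem}

\begin{proof}
Call a sequence \emph{negligible} if it is $O(X^{(w-1)/2}L^{-\infty})$ in mean. We argue by downward induction on $j$. Assume that for each $j'>j$ the sequence $m_{j'}(p)$ is a log-polynomial in $p$ plus a negligible sequence. We drop the index $j$ from $\Psi$ and $\cK$.

\smallskip\noindent
\emph{Step 1: testing against characters.} By the hypothesis, $m_j+\sum_{j'<j}m_{j'}+r$ agrees at primes with a log-polynomial, up to a negligible sequence. Comparing sizes, this log-polynomial involves no power of $p$ above $j-1$. The terms with $j'<j$ are smaller by a power of $X$, and Lemma \ref{ergodic} handles $r$. Hence
\begin{equation}\label{zero}
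\E_\chi[m_j(n)/n^{j-1}]=O(L^{-\infty}).
\end{equation}

We compute this average in another way. For $\psi\bmod c$, the mean of $\psi(u)\cK(u;c,T)$ over $u\in(\Z/c\Z)^\times$ is
\begin{equation}\label{gauss}
\frac{\mathfrak g(\psi)}{\varphi(c)}\sums_{h\bmod c}\Psi(h/c,T)\psi(h),\qquad\text{where }\ \mathfrak g(\psi)=\sums_{h\bmod c}\psi(h)e(h/c).
\end{equation}
Parseval's identity gives $|\sum^*_h\psi(h)e(mh/c)|^2\le c|m|$ for $m\ne0$. Let $\widehat\cK(\chi;c,T)$ be the mean of $\chi(u)\cK(u;c,T)$ over $u\in\widehat\Z^\times$. It vanishes unless the conductor of $\chi$ divides $c$, and then it is given by \eqref{gauss} with a bounded Gauss sum. Using \eqref{trig} with $R=c^\varepsilon$, we get $\widehat\cK(\chi;c,T)\ll c^{-\varepsilon}(1+|T|)^A$. So
\[
Z_\chi(T)=\sum_{c\ge1}c^{-s}\,\widehat\cK(\chi;c,T-2\log c)
\]
converges absolutely to a polynomial in $T$.

Let $R$ and then $H$ be large powers of $L$. By Lemmas \ref{tame} and \ref{ergodic}, we may replace $\kappa(n/c^2)$ in \eqref{mj} by $\kappa(n/Hc^2)$ without affecting \eqref{zero}. Now $c\ll(X/H)^{1/2}$. For $c\ge R^A$ replace $\Psi$ by $\Psi^R$. By \eqref{trig} and the large sieve, this costs $O(L^AR^{-1/2})$. Expand $\cK$ in characters modulo $c$. By \eqref{gauss} the coefficients are $O(L^AR^Ac/\varphi(c))$. Since $s\ge1$, the Bombieri--Vinogradov theorem lets us replace $\chi\cK$ by its mean. We then restore $\Psi$, again at a cost $O(L^AR^{-1/2})$, and remove the cutoff. The result is
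\[
\E_\chi[m_j(n)/n^{j-1}]=\int_0^\infty\phi(u)Z_\chi(\log uX)\,du+o(1).
\]
With \eqref{zero} this shows that $Z_\chi=0$ for every primitive $\chi\ne1$.

\smallskip\noindent
\emph{Step 2: $\Psi$ is constant in $x$.} A function of $T$ alone contributes nothing to $Z_\chi$, so in this step we assume $\int_0^1\Psi\,dx=0$. Let $\chi$ have prime modulus $\ell$. The character it induces modulo $\ell k$ has Gauss sum $\mu(k)\chi(k)\mathfrak g(\chi)$. So $Z_\chi=0$ becomes, after a shift of $T$,
\[
\sum_{\ell\nmid k}\frac{\mu(k)}{k^s}\,\frac1{\varphi(\ell k)}\sums_{h\bmod\ell k}\chi(kh)\,\Psi\Big(\frac h{\ell k},T-2\log k\Big)=0.
\]
Fix $m\ne0$ and let $\ell>|m|$. The function $v\mapsto e(-mv/\ell)+\frac1{\ell-1}$ has mean zero on $(\Z/\ell\Z)^\times$, so it is a combination of such characters. We may therefore replace $\chi(kh)$ by $e(-mk^2x)+\frac1{\ell-1}$, where $x=h/\ell k$.

Apply \eqref{trig} and evaluate the Ramanujan sums that arise. With $R=k^\varepsilon$, the average over $h$ is $O(k^{-\varepsilon}\log^A(\ell k))$. So the terms with $k>\log^B\ell$ contribute $o(1)$ as $\ell\to\infty$, if $B$ is large. For the other terms take $R=\ell^\varepsilon$. The average is then $\widehat\Psi(mk^2,T-2\log k)+O(\ell^{-\varepsilon})$. In the limit,
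\[
\sum_{k\ge1}\mu(k)k^{-s}\,\widehat\Psi(mk^2,T-2\log k)=0\qquad\text{for all $m\ne0$ and all $T$.}
\]
Since $\widehat\Psi(m,T)\ll|m|^{-\varepsilon}(1+|T|)^A$, M\"obius inversion applies and gives $\widehat\Psi(m,T)=0$.

\smallskip\noindent
\emph{Step 3: $m_j$ at primes.} Write $\Psi=\Psi_0(T)+\Psi^\circ$, where $\Psi^\circ=0$ almost everywhere. Then
\begin{equation}\label{small}
\sums_{h\bmod c}|\Psi^\circ(h/c,T)|^2\ll c^{1-\varepsilon}(1+|T|)^A.
\end{equation}
The part $\Psi_0$ contributes $p^{j-1}\sum_c\mu(c)c^{-s}\kappa(p/c^2)\Psi_0(\log(p/c^2))$ to $m_j(p)$. Without the cutoff this is a log-polynomial. Removing the cutoff is negligible, by the prime number theorem for $\mu$ and the identity $j-1+\frac{1-s}2=\frac{w-1}2$.

Suppose $s\ge2$, and let $\cK^\circ$ be the sum formed with $\Psi^\circ$. By \eqref{small}, the series $S(u,T)=\sum_cc^{-s}\cK^\circ(u;c,T-2\log c)$ converges absolutely and is continuous in $u\in\widehat\Z$. By Step 1 it is orthogonal to all nontrivial characters of $\widehat\Z^\times$. So on $\widehat\Z^\times$ it is a polynomial $S_0(T)$. Compare $p$ with a unit of $\widehat\Z$ that agrees with it at all other primes. Only the terms with $p\mid c$ change, so $S(p,\log p)=S_0(\log p)+O(p^{1-s})$. Finally, the large sieve and \eqref{small} bound the terms removed by the cutoff by $O(X^{(1-s)/2-\varepsilon})$ in mean. Thus $m_j(p)$ is a log-polynomial plus a negligible sequence, and the induction continues.

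The case $s=1$ can occur only for the last $j$, and then $j-1=\frac{w-1}2$. The terms of $\Psi^\circ$ with $c>L^B$ contribute $O(L^{A-\varepsilon B})$ in mean to $m_j/n^{j-1}$. The terms with $c\le L^B$ are combinations of characters of modulus at most $L^B$. So the part of $m_j/n^{j-1}$ coming from $\Psi^\circ$ has average $\E_{\lambda_g}$ equal to $O(L^{-\infty})$.

\smallskip\noindent
\emph{Step 4: testing against cusp forms.} Up to the sequences just discussed, $r(p)$ is now a log-polynomial. By its size, this involves no power of $p$ above $\frac{w-1}2$. Hence $\E_{\lambda_g}[r(n)/n^{(w-1)/2}]\to0$ for every $\phi$. The sequence attached to $\cG$ in Lemma \ref{ergodic} is $r(n)/n^{(w-1)/2}$ times $(n/X)^{w/2}e^{-2\pi n/X}$. So $\mathcal W(\Pi_g\cG)=0$ for every $g$, as required.
\end{proof}

\section{An elliptic equation removes the positive frequencies}

\noindent
Let $\Theta_m(W)=\int_0^1\Theta(W+x,x)e(-mx)\,dx$. This is a holomorphic function on $\C'$ with values in $\cZ_w$.

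\begin{theorem}\label{oneside}
Under the hypothesis of Theorem \ref{orth}, the $q$-series $\Theta_m(W)$ is a constant for every $m\ge1$ and every $W$.
\end{theorem}

\begin{proof}
Call a function $\cH$ on $\cX$ \emph{holomorphic} if $(-z)^w\cH$ is holomorphic in $\tau$ for almost every $x$. This is a first-order equation invariant under $PSL_2(\R)$ on the left. It is therefore given by an element of the complexified Lie algebra, plus a constant, acting on the right. The functions $\cF$ and $P[\Omega_j]$ are holomorphic, and hence so is $\cG$.

Let $\Delta$ be the Casimir operator, normalized to have eigenvalue $\nu(1-\nu)$ on functions of $z$ alone that are homogeneous of degree $-2\nu$. For holomorphic $\cH$, it acts on $(-z)^w\cH$ in the coordinates $(W,x)$ by
\begin{equation}\label{casimir}
\Delta=\frac w2\Big(1-\frac w2\Big)+(W^2\partial_W+wW)(\partial_x-\partial_W).
\end{equation}

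Let $\cG_0$ be the projection of $\cG$ orthogonal to all discrete series. On that part of $L^2(\cX)$ we have $\Delta\ge0$. By Theorem \ref{orth}, $\cG$ and $\cG_0$ have the same positive Fourier coefficients, and $\Omega_j$ depends almost everywhere on $z$ alone. For real $\sigma$ put
\[
\mathcal U(\sigma)=\cos\Big(\sigma\sqrt{\Delta-\tfrac14}\Big)\cG_0+\frac12\sum_j\sum_\pm P\big[e^{\pm\sigma/2}\,\Omega_j(e^{\pm\sigma/2}z)\big].
\]
The cosine is a bounded operator that commutes with the group, and scaling $z$ only scales $W$. So $\mathcal U(\sigma)$ is holomorphic. It satisfies $(\partial_\sigma^2+\Delta-\frac14)\,\mathcal U=0$ as a distribution. By the proof of Lemma \ref{tame}, it lies in $L^2(\cX)$ after division by a power of the height in the cusp.

Fix $\ell\ge2$, and let $u(\sigma,W)$ be the $\ell$-th Fourier coefficient in $x$ of $(-z)^w\mathcal U(\sigma)$. It is holomorphic in $W\in\HH$ and grows polynomially on horizontal lines. Put $W_0=2+i$, and let $\widehat u(\sigma,\xi)$ be the Fourier transform of $t\mapsto u(\sigma,W_0+t)$. By \eqref{casimir}, $\widehat u$ solves a linear equation with polynomial coefficients and principal part
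\[
\partial_\sigma^2+\xi(\ell-\xi)\,\partial_\xi^2.
\]
This is elliptic for $0<\xi<\ell$. Hence $\widehat u(0,\xi)$ is real-analytic on $(0,\ell)$.

Split the Fourier integral at $t=0$. The half with $t>0$ is a boundary value from $\Im\xi<0$, and the other half is a boundary value from $\Im\xi>0$. Their sum is analytic on $(0,\ell)$, so by Painlev\'e's theorem each half continues analytically across this interval.

Let $\theta_n(W)$ be the coefficient of $q^n$ in $\Theta_{\ell-n}(W)$. Since $q=e(W)e(x)$, we have $u(0,W)=\sum_{n\ge0}\theta_n(W)e(nW)$. So the half with $t>0$ equals
\[
\sum_{n\ge0}e(nW_0)R_n(\xi-n),\qquad R_n(\xi)=\int_0^\infty\theta_n(W_0+t)e(-\xi t)\,dt.
\]
By \eqref{bound} we may turn the ray of integration through any angle of size at most $2\pi/3$. This continues $R_n$ to the sector $-5\pi/3<\arg\xi<2\pi/3$. In closed subsectors, $R_n(\xi)\ll(n+1)^A/|\xi|$ for $|\xi|\ge\frac12$.

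Now fix $0<n<\ell$. Near $\xi=n$, all other terms of the series are holomorphic and their sum converges. Hence $R_n$ is holomorphic at $0$. The sector has opening greater than $2\pi$, so $R_n$ is entire and tends to $0$. Thus $\theta_n=0$. Since $\ell$ was arbitrary, the theorem follows.
\end{proof}

\section{Rigidity and the proof of Theorem \ref{main}}

\noindent
Call a function $\xi(\tau,x)$ \emph{admissible} if it is holomorphic for $\Im x<0$ and $W\in\C'$, is invariant under $(\tau,x)\mapsto(\tau+1,x+1)$, and is bounded by a power of $(2+|W|)(1+1/\delta(W))$ in each half-plane $\Im x\le-\alpha<0$.

\begin{lemma}\label{rigid}
Let $\xi$ be admissible and satisfy $\xi(-1/\tau,-1/x)=\tau^k\xi(\tau,x)$ for $\tau\in\HH$. If $k=0$, then $\xi$ is constant. If $k=-1$, then $\xi=0$.
\end{lemma}

\begin{proof}
Fix $x$ with $\Re x>0$. As a function of $\tau$, $\xi(\tau,x)$ is holomorphic off the horizontal ray going left from $x$. The function $\tau^{-k}\xi(-1/\tau,-1/x)$ is holomorphic off the arc $\{x/(1+tx):0\le t\le\infty\}$. The ray and the arc meet only at $x$. So $\xi$ is holomorphic on $\C\setminus\{x\}$ and is $O(|\tau|^{-k})$ at infinity. Thus $\xi=\sum_{j\ge k}\nu_j(x)W^{-j}$, and by periodicity this holds for all $x$.

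Near $W=0$ we have $\xi\ll|\Im W|^{-A}$, uniformly for $\Im x\le-1$. Multiply by $(W^2-r^2)^A(W^2-16r^2)^A$ and apply the maximum principle on $r\le|W|\le4r$. This gives $\xi\ll|W|^{-A}$. So if $\xi\ne0$, there is a last nonzero coefficient $\nu_J$. It is periodic and bounded as $\Im x\to-\infty$. Letting $\tau\to x$ in the functional equation gives $\nu_J(-1/x)=x^{k-2J}\nu_J(x)$. So $\nu_J$ is a nonzero modular form of weight $k-2J$ on the lower half-plane. For $k=-1$ the weight is odd, which is impossible. For $k=0$ we have $J\ge0$, which forces $J=0$ and $\nu_0$ constant.
\end{proof}

\begin{lemma}\label{scalar}
Let $k\ge1$ and $g\in\cZ_k$, and suppose that $\psi(\tau)=g(\tau)-\tau^{-k}g(-1/\tau)$ belongs to $\cO$. Then $g$ is a linear combination of $1,g_1,\dots,g_k$ and a cusp form of weight $k$.
\end{lemma}

\begin{proof}
For $k=1$ there is nothing to prove. Let $k\ge2$ and $\psi(\lambda,\mu)=\lambda^{-k}\psi(\mu/\lambda)$. The periodicity of $g$ gives $\psi(\lambda,\mu)=\psi(\lambda,\lambda+\mu)+\psi(\lambda+\mu,\mu)$. Hence $\psi(1,\tau)-\sum_{n\ge0}\psi(\tau+n+1,\tau+n)$ is periodic, and it is constant as in Lemma \ref{expand}. The same argument applies to $\psi(\tau,1)$. So there are constants $\alpha,\beta$ with
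\[
\psi(1,\tau)=\alpha+O(|\tau|^{1-k}),\qquad\psi(\tau,1)=\beta+O(|\tau|^{1-k})\qquad(\Re\tau\ge0,\ |\tau|\ge1).
\]
If $k=2$, this gives $g(iy)=O(y^{-2})$ as $y\to0$. Now $\cZ_2$ is spanned by $1,g_1,g_2,g_1^2$, and $g_1(iy)^2\asymp y^{-2}\log^2y$. So $g_1^2$ does not occur in $g$.

Let $k\ge3$ and $\lambda,\mu>0$. Then $\psi^*(\lambda,\mu)=\psi(\lambda,\mu)-\alpha\lambda^{-k}-\beta\mu^{-k}$ is $O((\lambda\mu)^{-1}(\lambda+\mu)^{2-k})$, and
\[
\psi^*(\lambda,\mu)=\psi^*(\lambda,\lambda+\mu)+\psi^*(\lambda+\mu,\mu)+(\alpha+\beta)(\lambda+\mu)^{-k}.
\]
Iterate this until all primitive vectors $m\lambda+n\mu$ with $m+n\le Q$ have appeared. The remaining terms $\psi^*$ add up to $O(Q^{2-k})$, because the intervals of a Farey dissection have total length $1$. Therefore
\[
\psi(\tau)=\alpha+\beta\tau^{-k}+(\alpha+\beta)\sum_{m,n\ge1,\ (m,n)=1}(m+n\tau)^{-k}.
\]
For $\tau\in\HH$, computing $\psi(\tau)+\tau^{-k}\psi(-1/\tau)$ in two ways gives
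\[
(1-(-1)^k)\,g(\tau)=\alpha+(-1)^k\beta+(\alpha+\beta)\frac{(-2\pi i)^k}{(k-1)!\,\zeta(k)}\,g_k(\tau).
\]
For odd $k$ we are done. For even $k$ we get $\alpha+\beta=0$, so $g-\alpha$ is a modular form of weight $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). For the converse we use induction on $w$. The space $\cZ_2$ is spanned by $1,g_1,g_2,g_1^2$. By Ingham's theorem \cite{Ing}, the coefficient of $q^p$ in $g_1^2$ is asymptotic to $6\pi^{-2}p\log^2p$. This settles $w\le2$. Let $w\ge3$.

\smallskip\noindent
\emph{Step 1: $\Theta$ is a polynomial in $u=1/(\tau-x)$, modulo constant $q$-series.} The cocycle $N$ acts on the quotients $U_k=\cZ_k/\C$, where we put $U_k=0$ for $k\le0$. By Theorem \ref{oneside} and \eqref{bound}, the image of $\Theta$ in $U_w$ is the boundary value of the admissible function
\[
\Xi(\tau,x)=\sum_{m\le0}\Theta_m(\tau-x)e(mx).
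\]
The two sides of \eqref{equi} for $\Xi$ are holomorphic in $x$ and have the same boundary values on $x>0$. So \eqref{equi} holds for $\Xi$. At fixed $\tau$ we have $\partial_u=(\tau-x)^2\partial_x$. This operator preserves admissibility, and
\[
(\partial_u^n\Xi)(-1/\tau,-1/x)=\tau^{w-2n}N(\tau)\,\partial_u^n\Xi(\tau,x).
\]
Suppose that $\partial_u^n\Xi$ takes values in $U_{w-2n}$, as it does for $n=0$. Its image modulo $U_{w-2n-1}$ is constant, by Lemma \ref{rigid} with $k=0$. So $\partial_u^{n+1}\Xi$ takes values in $U_{w-2n-1}$. Its image modulo $U_{w-2n-2}$ vanishes, by Lemma \ref{rigid} with $k=-1$. Hence the assumption holds for all $n$.

It follows that $\Xi=\sum_{2j<w}\xi_j(\tau)u^j$. The coefficients $\xi_j$ are entire, periodic and of polynomial growth, so they are constant. Lift them to $f_j\in\cZ_{w-2j}$. Then $f_0\equiv f$ modulo $\cZ_{w-1}$. The substitution in \eqref{equi} sends $u$ to $\tau^2u-\tau$, so evaluating \eqref{equi} at $-1/\tau$ gives
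\begin{equation}\label{system}
\sum_jf_j(\tau)u^j-\tau^{-w}\sum_jf_j(-1/\tau)(\tau^2u-\tau)^j\in\cO[u].
\end{equation}

\smallskip\noindent
\emph{Step 2: solving \eqref{system}.} Let $g=f_J$ be the top coefficient and $k=w-2J$. Then $g$ satisfies the hypothesis of Lemma \ref{scalar}. The operator $\partial_\tau+ku-u^2\partial_u$ turns solutions of \eqref{system} in weight $k$ into solutions in weight $k+2$. Applying these operators $J$ times to $g$ gives a solution in weight $w$. Its coefficient of $u^j$ is a multiple of $D^{J-j}g\in\cZ_{w-2j}$, and its top coefficient is $k(k+1)\cdots(k+J-1)g$. Subtract a multiple of it to lower $J$, and repeat. We obtain
\[
f=E+h+f',\qquad h=\sum_JD^Jh_J,
\]
where $E$ generates an ordinary divisor sum with $\deg P<w$, each $h_J$ is a cusp form of weight $w-2J$, and $f'\in\cZ_{w-1}$.

\smallskip\noindent
\emph{Step 3: $h=0$.} Apply Theorem \ref{orth} to $f-E$. By Lemma \ref{symbol}, its function $\cF$ agrees almost everywhere with that of $h$. The function $F$ of $D^Jh_J$ is obtained from $h_J$ by the operators of Step 2, which commute with the group. So the function $\cF$ of $h$ is smooth, bounded, and a sum of eigenfunctions of $\Delta$ with eigenvalues $\frac k2(1-\frac k2)<0$. Boundedness gives $\Omega_j=0$ and $\cF=\cG$ almost everywhere. The eigenvalues place $\cF$ in the discrete series, and Theorem \ref{orth} removes the holomorphic part. So $\cF$ has no positive Fourier coefficients. Since $\cF(\tau,\infty)=(\Im\tau)^{w/2}h(\tau)$, we get $h=0$.

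Now $f'=f-E$ satisfies (i) in weight $w-1$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{detect}]
In Theorem \ref{main} we may take $P$ symmetric. Then $a(p)=2P(1,p)$, so $a$ vanishes at large primes exactly when $(d-1)(e-1)$ divides $P$. In that case $a(pp')=2P(p,p')$ for distinct primes $p,p'$, which determines $P$. The symmetric polynomials of degree at most $w-3$ form a space of dimension $\lfloor(w-1)^2/4\rfloor$.
\end{proof}

\section{The five equations for MacMahon's functions}

\noindent
The series $U_t$ are quasimodular \cite{AR}, so the issue is to locate their cusp forms. The role of the weights $12$ and $14$ is pointed out in \cite{KMS}. With $U_0=1$ and $Y=e^{z/2}-e^{-z/2}$, consider
\[
\vartheta(z)=Y\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}=\sum_{t\ge0}(-1)^tU_t\,Y^{2t+1}=\sum_{t\ge0}\chi_t\,z^{2t+1}.
\]
This is Jacobi's theta function divided by its derivative at $0$. It transforms as a Jacobi form of weight $-1$ and index $\frac12$. By the construction of \cite[\S3]{EZ}, for $t\ge2$ the series
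\[
R_t=\sum_{i=0}^t\frac{(2t-2-i)!}{(2t-2)!\,i!}\Big(-\frac12\Big)^iD^i\chi_{t-i}
\]
is a modular form of weight $2t$. Closely related Rankin--Cohen brackets are studied in \cite{BTY}. Put $R_1=\chi_1=\frac1{24}-g_2$. By triangularity, $U_1,\dots,U_t$ and $R_1,\dots,R_t$ span the same $\Q[D]$-module, modulo constants.

\begin{lemma}\label{cuspidal}
For $t\ge2$, the form $R_t$ has nonzero constant term. It is an Eisenstein series if and only if $t\in\{2,3,4,5,7\}$.
\end{lemma}

\begin{proof}
Write $\vartheta=\sum c(n,r)q^ne^{rz/2}$ with $r$ odd. The $c(n,r)$ are integers, $c(n,-r)=-c(n,r)$, and for $n=0$ the only nonzero values are $c(0,\pm1)=\pm1$. Let $\nu=2t+1$, and let $p(n,r)$ be the coefficient of $x^\nu$ in $V^2\log V$, where $V=1-rx+2nx^2$. Expanding in powers of $1-V$ gives
\[
p(n,r)=-2\sum_{i=0}^t\frac{(2t-2-i)!}{i!\,(\nu-2i)!}(-2n)^ir^{\nu-2i}.
\]
So $R_t$ is a nonzero multiple of $\sum_na_nq^n$, where $a_n=\sum_{r>0}c(n,r)p(n,r)$. In particular $a_0=-2/(\nu(\nu-1)(\nu-2))\ne0$.

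The coefficient of $x^k$ in $\log V$ lies in $\frac1k\Z$, and $V^2$ has degree at most $4$. So $\nu(\nu-1)\cdots(\nu-4)a_1$ is an integer, and therefore so is $2(2t-2)(2t-3)a_1/a_0$. For an Eisenstein series $a_1/a_0=-4t/B_{2t}$, where $B_{2t}$ is the Bernoulli number. In that case
\[
16t(t-1)(2t-3)/B_{2t}\in\Z.
\]
For $t\ge12$ this nonzero number has absolute value below $1$: it is $44352/86580.2\ldots$ in size at $t=12$, and decreases afterwards. For $t=6,8,9,10,11$, its denominator is divisible by $691$, $3617$, $43867$, $283$, $131$, respectively. For the remaining $t$ there are no cusp forms of weight $2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Up to a constant, the generating function is $\sum_iP_i(D)R_i$ with $P_i\in\Q[x]$. Its cuspidal part is also a polynomial at primes, since its Eisenstein part is. Step 3 of Section 7, applied to the component of highest weight, shows that the cuspidal part vanishes. (The theorem of \cite{KKL,IMOS} is the analogous statement for prime-detecting forms.) The spaces of derivatives of cusp forms of different weights are independent. So Lemma \ref{cuspidal} gives $P_i=0$ for $i=6$ and for $i\ge8$.

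Our expression is therefore $\sum_kQ_k(n)\sigma_k(n)$, where $Q_k\in\Q[x]$ and $k\in\{1,3,5,7,9,13\}$. It vanishes at the primes exactly when $\sum_kQ_k(x)(1+x^k)=0$. Solving for $Q_1$ gives the first assertion.

By \cite[\S3.2]{CIO}, the entries of the table are nonzero rational multiples of $H_6$, $H_8$, $H_{10}$, $H_{12}$ and $(D^2+1)H_{14}+H_{16}$. Up to constant terms, $6H_6=(D^2-D+1)g_2-g_4$ and $24H_k=-D^2g_{k-6}+(D^2+1)g_{k-4}-g_{k-2}$ for $k\ge8$. The series $g_{12}$ cancels in the fifth entry. The highest divisor functions in the five entries are $\sigma_3,\sigma_5,\sigma_7,\sigma_9,\sigma_{13}$, each with a nonzero constant coefficient. So the entries are related to our five functions by an invertible triangular matrix over $\Q[n]$.
\end{proof}

\begin{remark}
The same argument shows that $MO(t,n)$ is an ordinary divisor sum if and only if $t\le5$. For $t=6$ and $t\ge8$, the form $R_t$ occurs in $U_t$. For $t=7$, the term $DR_6$ occurs.
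\end{remark}

\section{Conclusion}

\noindent
Theorem \ref{main} turns the search for divisor sum identities into a question about primes. It can also show that a function is not a multiple divisor sum at all. For example, $\sum_{de=n}\min(d,e)$ equals $2$ at every prime, and its values at products of two primes show that it is not an ordinary divisor sum. So no linear combination of MacMahonesque functions represents it.

\smallskip\noindent
The domain proposed in \cite{AAT} is larger than ours, since it allows denominators $(1-q^{ak})^b$. We have not treated it. There one must allow periodic coefficients and discard the integers that share a factor with the level, as the quasimodular case \cite{KKL2,KL} suggests. Our proof also uses all large primes, and says little about sparser sets. We end with the problem this leaves open.

\begin{question}
If a multiple divisor sum is not an ordinary divisor sum, must the primes at which it vanishes have density zero?
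\end{question}

\end{document}
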